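\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}\,}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{s_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Smallest singular values of powers of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an $N\times N$ matrix whose entries are independent copies of a real random variable $x$ with $\E x=0$ and $\E x^2=1$, and fix an integer $m\ge1$. We prove that the smallest singular value of $\A^m$ satisfies
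\[
ct\le \P\{\smin(\A^m)\le t^mN^{-1/2}\}\le Ct,\qquad 2e^{-cN}\le t\le 1,
\]
with constants depending only on $m$ and on the law of $x$. This was conjectured by Huang and Tikhomirov 2020, who proved the Gaussian case. For subgaussian $x$ and small $t$ in this range, the probability is asymptotic to $t\,\E|g|^{1-1/m}$, where $g$ is standard normal. If $x$ has sufficiently many moments, the smallest singular values of $\A^m$ have a universal joint limit. For $m\ge2$ it differs from the limit for a product of $m$ independent Gaussian matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=(x_{ij})$, $1\le i,j\le N$, be a matrix of independent copies of a real random variable $x$. Our only standing assumption is
\begin{equation}\label{cond}
\E x=0,\qquad \E x^2=1.
\end{equation}
Fix an integer $m\ge1$. For a matrix $M$ we denote by $\smin(M)$ the smallest singular value, by $\|M\|$ the operator norm and by $\|M\|_2$ the Hilbert--Schmidt norm. The letter $g$ stands for a standard normal variable independent of $\A$.

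\begin{thm}\label{main}
Assume \eqref{cond}. There are $c,C>0$, depending only on $m$ and on the law of $x$, such that for all $N$ and all $2e^{-cN}\le t\le1$
\[
ct\le\P\{\smin(\A^m)\le t^mN^{-1/2}\}\le\P\{\|\A^{-m}\|_2\ge t^{-m}N^{1/2}\}\le Ct .
\]
Here $\|\A^{-m}\|_2=\infty$ if $\A$ is singular.
\end{thm}

For small $t$ the probability is determined, to leading order, by the case $m=1$.

\begin{thm}\label{tail}
Assume \eqref{cond}. There is $c_*>0$ such that, if $t=t_N\to0$ and $t_N\ge e^{-c_*N}$, then
\[
\P\{\smin(\A^m)\le t^mN^{-1/2}\}=\P\{\smin(\A)\le t|g|^{1-1/m}N^{-1/2}\}+o(t).
\]
\end{thm}

\begin{cor}\label{sharp}
If in addition $x$ is subgaussian and $c_*$ is small enough, then
\[
\lim_{N\to\infty}t^{-1}\P\{\smin(\A^m)\le t^mN^{-1/2}\}=\E|g|^{1-1/m}=\frac{2^{(m-1)/(2m)}}{\sqrt\pi}\,\Gamma\Big(1-\frac1{2m}\Big).
\]
\end{cor}

To describe what happens for fixed $t$, let $s(M)\in\ell^2$ be the nonincreasing sequence of singular values of $M$, completed by zeros. Let $Z=(z_{ij})_{i,j\ge1}$ be an array of independent standard normal variables, independent of everything else. For $d\in\ell^2$ put
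\[
T(d)=D(ZD)^{m-1},\qquad D=\operatorname{diag}(d_1,d_2,\dots).
\]
This is a random Hilbert--Schmidt operator (see Section \ref{sec_limit}). Put $d^{(N)}=s(N^{-1/2}\A^{-1})$. For Gaussian entries, $d^{(N)}$ converges in finite-dimensional distributions to a random sequence $d^{(\infty)}$, by Ram\'irez and Rider 2009 \cite{RR}. Tao and Vu 2010 \cite[Section 6]{TV} proved that the limit is the same whenever \eqref{cond} holds and $\E|x|^{C_0}<\infty$, where $C_0$ is an absolute constant.

\begin{thm}\label{limit}
Assume \eqref{cond}. For every bounded Lipschitz function $f$ on $\ell^2$,
\begin{equation}\label{transfer}
\E f\big(s(N^{-1/2}\A^{-m})\big)-\E f\big(s(T(d^{(N)}))\big)\to0 .
\end{equation}
If $\E|x|^{C_0}<\infty$, then $s(N^{-1/2}\A^{-m})$ converges in distribution in $\ell^2$ to $s(T(d^{(\infty)}))$.
\end{thm}

The event that $\A$ is singular has vanishing probability, so the values assigned on it do not matter in Theorem \ref{limit}.

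Huang and Tikhomirov 2020 \cite{HT} proved Theorem \ref{main} for Gaussian entries, where it holds for all $0<t\le1$. Their argument rests on rotational invariance. At the end of their paper they conjectured the two-sided bound for $\smin(\A^m)$ under \eqref{cond} alone, in exactly the range stated above. We know of no earlier sharp bound with $m\ge2$ and non-Gaussian entries. The inequality $\smin(\A^m)\ge\smin(\A)^m$ loses a factor $N^{(m-1)/2}$.

Much more is known for $m=1$. Edelman 1988 \cite{Ed} found the Gaussian limit law. The upper bound for $\smin(\A)$ in Theorem \ref{main} is due to Rudelson and Vershynin 2008 \cite{RV} for subgaussian entries, and to Rebrova and Tikhomirov 2018 \cite{RT} under \eqref{cond}. Sah, Sahasrabudhe and Sawhney 2025 \cite{SSS} obtained Corollary \ref{sharp} for $m=1$; see also He and Cheng 2026 \cite{HC} for sign matrices. The extra assumptions in Corollary \ref{sharp} and in the last part of Theorem \ref{limit} serve only to quote \cite{SSS} and \cite{TV}. Letwin and Polavarapu 2026 \cite{LP} and H\"aggblom 2026 \cite{Hag} study the product of a random matrix with a deterministic one. For products of independent complex Gaussian matrices, Kuijlaars and Zhang 2014 \cite{KZ} described the smallest singular values by Meijer $G$-functions. Powers behave differently from independent products; see Remark \ref{differ}.

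Alexeev, G\"otze and Tikhomirov 2010 \cite{AGT} showed that the global distribution of the squared singular values of $N^{-m/2}\A^m$ tends to the Fuss--Catalan law. They truncate the entries and expand the power as a sum over paths. Only the paths with the largest possible number of distinct indices survive, so the repetition of one matrix has no effect on the global law. We also use truncation, to control normal vectors, and a similar sum over paths appears in Lemma \ref{gauss}.

Let $Q$ be a uniform random $N\times N$ permutation matrix, independent of $\A$. For an $N\times N$ matrix $M$ put
\[
W(M)=N^{(m-1)/2}M(QM)^{m-1}.
\]
Let $\B=N^{-1/2}\A^{-1}$, with $\B=0$ if $\A$ is singular. The matrices $Q^T\A$ and $\A$ have the same law. Hence, if both sides are read as zero for singular $\A$,
\begin{equation}\label{perm}
s(N^{-1/2}\A^{-m})\stackrel{d}{=}s(W(\B)).
\end{equation}
This replaces the random rotation of \cite{HT}. Permutations fix the vector $\e=N^{-1/2}(1,\dots,1)^T$, so this direction needs separate control. Put $\gamma=1/(2m)$ and define a norm by
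\[
\|M\|_*=\|M\|_2+[M],\qquad [M]=N^{1/2-\gamma}\big(|M\e|+|M^T\e|\big).
\]
All three theorems rest on the following inequality.

\begin{prop}\label{key}
There is $C$, depending only on $m$, such that for every deterministic real $N\times N$ matrix $M$ with $N\ge2m$, and every $\tau>0$,
\[
\P\{\|W(M)\|_2\ge\tau^m\}\le C\tau^{-2}\|M\|_*^2 .
\]
\end{prop}

The scale here is the one that independent permutations would give. In contrast with \cite{AGT}, the paths that revisit an index are not negligible. They are responsible for the repeated $D$ and $Z$ in $T(d)$. In Section \ref{sec_paths} we factor them out by means of a determinant. What remains are sums over configurations of distinct indices, whose second moments can be computed. The use of the characteristic polynomial to avoid higher moments comes from Bordenave, Chafa\"i and Garc\'ia-Zelada 2022 \cite{BCG}. The use of irreducible exterior powers to average determinants over permutations comes from Hall, Puder and Sawin 2018 \cite{HPS}.

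Sections \ref{sec_trunc} and \ref{sec_inv} estimate $\|\B\|_*$. They also show that $\B$, when it is large, is close to a matrix of rank one. Matrices of bounded rank are treated in Section \ref{sec_rank}, and the theorems are deduced in Sections \ref{sec_proofs} and \ref{sec_limit}.

\section{The proof of the main results.}

From now on $N$ is large. This is no restriction in Theorem \ref{main}, since for small $c$ the range of $t$ is empty for bounded $N$. The constants $c,C>0$ may change from line to line. We write $\xi_1,\dots,\xi_N$ for the columns of $\A$, $\xi$ for a vector with the same law, and $\e_1,\dots,\e_N$ for the standard basis. If the columns other than $\xi_j$ are linearly independent, $\nu_j$ denotes a unit vector orthogonal to them, chosen as a function of these columns. Otherwise $\nu_j=0$. If $\A$ is invertible, then
\begin{equation}\label{rows}
(\B w)_j=N^{-1/2}\frac{\ip{\nu_j}{w}}{\ip{\nu_j}{\xi_j}},\qquad
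\|\B\|_2^2=\frac1N\sum_{j=1}^N\ip{\nu_j}{\xi_j}^{-2}.
\end{equation}

\subsection{Truncation.}\label{sec_trunc}

\begin{lem}\label{trunc}
\textup{(i)} The variables $\ip{w}{\xi}^2$, where $N\ge1$ and $w\in\R^N$ is a unit vector, are uniformly integrable.

\textup{(ii)} If $\Pi$ is an orthogonal projection of rank $k$, then $|\Pi\xi|^2/k\to1$ in probability as $k\to\infty$, uniformly in $N$ and $\Pi$.
\end{lem}

\begin{proof}
Write $x=x'+x''$ with $x'=x\I\{|x|\le a\}-\E x\I\{|x|\le a\}$, and split $\xi=\xi'+\xi''$ accordingly. As $a\to\infty$ we have $\E x'^2\to1$ and $\E x''^2\to0$. Part (i) follows from $\E\ip{w}{\xi'}^4\le C_a$ and $\E\ip{w}{\xi''}^2=\E x''^2$. For (ii) we use
\[
\E|\Pi\xi''|^2=k\,\E x''^2,\quad \E|\Pi\xi'|^2=k\,\E x'^2,\quad \operatorname{Var}|\Pi\xi'|^2\le C_a\|\Pi\|_2^2=C_ak,
\]
and let first $k$ and then $a$ tend to infinity.
\end{proof}

Let $\Pi_k$ be the projection onto the orthogonal complement of $\xi_{k+1},\dots,\xi_N$ if these columns are linearly independent, and let $\Pi_k=0$ otherwise. The next lemma says that normal vectors are delocalized under \eqref{cond} alone. For subgaussian entries sharper estimates are due to Nguyen and Vu 2018 \cite{NV}.

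\begin{lem}\label{deloc}
Fix $K\ge1$, $p\ge1$ and $\eps>0$. For every deterministic unit vector $w$,
\[
\E|\Pi_Kw|^{2p}\le C_{K,p,\eps}\,N^{-p(1-\eps)}.
\]
\end{lem}

\begin{proof}
We may assume $\eps<1/2$. By Lemma \ref{trunc} there are $L$ and $k_0\ge K$ with the following property. For every projection $\Pi$ of rank $k\ge k_0$ and every unit vector $\omega$ in its range, the variable
\[
Y=\frac{\min(\ip{\omega}{\xi}^2,L)}{(1+\eps)k}\,\I\{|\Pi\xi|^2\le(1+\eps)k\}
\]
has mean at least $(1-2\eps)/k$. Also $0\le Y\le L/k$.

Put $q_k=|\Pi_kw|^2$, so that $q_N=1$, and condition on $\xi_{k+1},\dots,\xi_N$. Suppose that $q_k>0$ and let $\omega=\Pi_kw/|\Pi_kw|$. If $\Pi_k\xi_k\ne0$, then
\[
q_{k-1}=q_k\Big(1-\frac{\ip{\omega}{\xi_k}^2}{|\Pi_k\xi_k|^2}\Big),
\]
and otherwise $q_{k-1}=0$. In both cases $q_{k-1}\le q_ke^{-Y}$, with $Y$ built from $\Pi_k$, $\omega$ and $\xi_k$. Since $e^{-y}\le1-y+y^2$ for $y\ge0$, we obtain
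\[
\E q_{k-1}^p\le\exp\Big(-\frac{p(1-2\eps)}k+\frac{p^2L^2}{k^2}\Big)\E q_k^p,\qquad k\ge k_0 .
\]
Multiplying these inequalities gives $\E q_K^p\le\E q_{k_0}^p\le CN^{-p(1-2\eps)}$. It remains to rename $\eps$.
\end{proof}

\begin{defn}
A subspace of $\R^N$ with orthogonal projection $\Pi$ is \emph{flat} if $|\Pi w|\le N^{-1/2+\gamma/4}$ for $w=\e,\e_1,\dots,\e_N$. A vector is flat if it spans a flat subspace.
\end{defn}

Apply Lemma \ref{deloc} with $\eps=\gamma/4$ and $p=8/\gamma$, together with Markov's inequality and a union bound. Apply it once more with $\eps=\gamma/2$ and $p=1$. For fixed $K$ we get
\begin{equation}\label{flat}
\P\{\text{the range of }\Pi_K\text{ is not flat}\}=O(N^{-1}),\qquad \E|\ip{\nu_j}{\e}|\le CN^{-1/2+\gamma/4}.
\end{equation}

\subsection{Tails of the inverse matrix.}\label{sec_inv}

We quote three facts from Rebrova and Tikhomirov \cite[Theorem B and Section 5]{RT}. They are the invertibility estimate, the estimate for compressible vectors, and the lower bound for the least common denominator of a normal vector.

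\begin{lem}[\cite{RT}]\label{RT}
Under \eqref{cond} there is $c_0\in(0,1)$ such that, for large $N$, each of the following holds with probability at least $1-e^{-c_0N}$.
\begin{itemize}
\item[(a)] The matrix $\A$ is invertible.
\item[(b)] $|\A y|\ge c_0\sqrt N$ for every unit vector $y$ within distance $c_0$ of a vector with at most $c_0N$ nonzero coordinates.
\item[(c)] The vector $\nu=\nu_1$ is a unit vector and satisfies
\begin{equation}\label{lcd}
\dist(\theta\nu,\mathbb Z^N)\ge c_0\min(\theta,\sqrt N)\qquad\text{for }0\le\theta\le e^{c_0N}.
\end{equation}
\end{itemize}
\end{lem}

Let $\mathcal G$ be the event that (a) and (b) hold and that all $\nu_j$ satisfy \eqref{lcd}. Then $\P(\mathcal G)\ge1-e^{-cN}$. The coordinates of a unit vector that are smaller than $c_0N^{-1/2}$ in modulus form a vector of norm less than $c_0$. Hence on $\mathcal G$
\begin{equation}\label{spread}
|\A y|<c_0\sqrt N\,|y|\quad\Longrightarrow\quad\#\{j:|y_j|\ge c_0N^{-1/2}|y|\}>c_0N .
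\end{equation}

\begin{lem}\label{ball}
Let $\nu$ be a deterministic unit vector satisfying \eqref{lcd}. Then
\[
\P\{|\ip{\nu}{\xi}|\le\tau\}\le C\tau+e^{-cN},\qquad\tau\ge0 .
\]
If $\nu$ is also flat, then $\P\{|\ip{\nu}{\xi}|\le\tau\}\ge c\tau-e^{-cN}$ for $0\le\tau\le1$.
\end{lem}

\begin{proof}
Put $Y=\ip{\nu}{\xi}$, and let $\bar x$ be the difference of two independent copies of $x$. We have
\[
|\E e^{i\theta x}|\le\exp\big(-\tfrac12\E(1-\cos\theta\bar x)\big),\qquad 1-\cos2\pi u\ge8\dist(u,\mathbb Z)^2 .
\]
Therefore $|\E e^{i\theta Y}|\le\exp(-4\,\E\dist(\theta\bar x\nu/2\pi,\mathbb Z^N)^2)$. Restrict the last expectation to an event $\{a\le|\bar x|\le b\}$ of positive probability, with $a>0$. By \eqref{lcd} there is $c_1>0$ such that
\begin{equation}\label{char}
|\E e^{i\theta Y}|\le e^{-c_1\min(\theta^2,N)},\qquad|\theta|\le4e^{c_1N/2}.
\end{equation}
It suffices to prove both bounds for $\tau\ge e^{-c_1N/2}$. The upper bound then follows from \eqref{char} and Esseen's inequality
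\[
\P\{|Y|\le\tau\}\le C\tau\int_{|\theta|\le1/\tau}|\E e^{i\theta Y}|\,d\theta .
\]

For the lower bound let $\psi(y)=(1-y^2)(\sin y/y)^4$. This function is integrable, its integral is $\pi/6$, and $\psi\le\I\{|y|\le1\}$. Its Fourier transform is bounded and vanishes outside $[-4,4]$. Hence
\[
|\E\psi(Y/\tau)-\E\psi(g/\tau)|\le C\tau\int_{|\theta|\le4/\tau}|\E e^{i\theta Y}-e^{-\theta^2/2}|\,d\theta .
\]
For flat $\nu$ the integrand tends to zero pointwise, uniformly in $\nu$, by Lindeberg's theorem. The part of the integral with $|\theta|\le\sqrt N$ therefore tends to zero by \eqref{char} and dominated convergence. The rest is exponentially small by \eqref{char}. So the right hand side is $o(\tau)$, uniformly in $\nu$ and $\tau$.

Let $\varphi$ be the standard normal density. Since $\psi(y)(\varphi(\tau y)-\varphi(\tau))\ge0$ for all $y$,
\[
\E\psi(g/\tau)=\tau\int\psi(y)\varphi(\tau y)\,dy\ge\frac\pi6\,\varphi(1)\,\tau .\qedhere
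\]
\end{proof}

The next proof is a weighted form of the distance argument of \cite{RV}.

\begin{lem}\label{upper}
For each $j$ let $\mathcal E_j$ be an event determined by the columns other than $\xi_j$. Then
\begin{align}
\P\big(\{\|\B\|_2\ge1/t\}\cap\mathcal E_1\cap\dots\cap\mathcal E_N\big)&\le Ct\max_j\P(\mathcal E_j)+e^{-cN},&&0<t\le1,\label{up1}\\
\P\{[\B]\ge1/t\}&\le CN^{-3\gamma/4}t+e^{-cN},&&t>0,\label{up2}\\
\P\{\|\B\|_*\ge1/t\}&\le Ct+e^{-cN},&&t>0.\label{up3}
\end{align}
\end{lem}

\begin{proof}
Let $0<t\le1$, fix $w\in\{-1,1\}^N$ and put $y=\B w$. On $\mathcal G$ we have $|\A y|=1$. If moreover $|y|\ge1/(2t)$, then by \eqref{spread} and \eqref{rows} more than $c_0N$ indices $j$ satisfy
\[
|\ip{\nu_j}{\xi_j}|\le2t|\ip{\nu_j}{w}|/c_0 .
\]
We apply Markov's inequality to the number of such indices. For the $j$-th term we use Lemma \ref{ball} conditionally on the other columns. This gives
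\begin{equation}\label{weighted}
\P\Big(\{|\B w|\ge1/(2t)\}\cap\bigcap_j\mathcal E_j\Big)\le\frac{Ct}N\sum_{j=1}^N\E|\ip{\nu_j}{w}|\,\I(\mathcal E_j)+e^{-cN}.
\end{equation}

Now let $w$ be uniform on $\{-1,1\}^N$ and independent of $\A$. For every matrix $M$ we have $\E|Mw|^2=\|M\|_2^2$ and $\E|Mw|^4\le3\|M\|_2^4$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\P\{|Mw|\ge\|M\|_2/2\}\ge3/16 .
\end{equation}
The mean of $|\ip{\nu_j}{w}|$ over $w$ is at most one. So averaging \eqref{weighted} over $w$ gives \eqref{up1}.

Next take $w=\sqrt N\e$ and let every $\mathcal E_j$ be the sure event. By \eqref{flat},
\[
\P\{\sqrt N|\B\e|\ge1/t\}\le CN^{\gamma/4}t+e^{-cN}.
\]
For $t>1$ this holds trivially. The same bound holds for $\B^T$. Replacing $t$ by $2tN^{-\gamma}$ gives \eqref{up2}. Finally, \eqref{up3} follows from \eqref{up1} and \eqref{up2}.
\end{proof}

Integrating \eqref{up3}, we find for $0<\eta\le1$ and $t>0$
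\begin{equation}\label{integ}
\E\min(\eta^2,t^2\|\B\|_*^2)=\int_0^\eta2u\,\P\{t\|\B\|_*>u\}\,du\le C\eta t+e^{-cN}.
\end{equation}

\begin{lem}\label{lower}
For $0<t\le1$ we have $\P\{\|\B\|_2\ge1/t\}\ge ct-e^{-cN}$.
\end{lem}

\begin{proof}
With probability at least $1/2$, the vector $\nu_j$ is flat and satisfies \eqref{lcd}. Use Lemma \ref{ball}, then \eqref{rows} and the concavity of $\min(1,\cdot)$, and then \eqref{integ}. For $0<\tau,\eta\le1$ we obtain
\begin{align*}
c\tau-e^{-cN}&\le\frac1N\sum_{j=1}^N\P\{|\ip{\nu_j}{\xi_j}|\le\tau,\ \A\text{ is invertible}\}\\
&\le\E\min(1,\tau^2\|\B\|_2^2)\le\P\{\tau\|\B\|_2\ge\eta\}+C\eta\tau+e^{-cN}.
\end{align*}
Fix $\eta$ with $C\eta\le c/2$ and take $\tau=\eta t$.
\end{proof}

We now fix $c_*>0$ so small that all the exponential error terms above are $O(e^{-2c_*N})$. A sequence $t=t_N$ is called \emph{admissible} if $t_N\to0$ and $\liminf t_Ne^{c_*N}>0$. For such a sequence these error terms are $o(t)$. A constant multiple of an admissible sequence is admissible.

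\begin{lem}\label{rankone}
Let $t$ be admissible. There are events $\mathcal H\subset\{\|\B\|_2\ge1/t\}$ and numbers $\eps_N\to0$ such that $\P(\{\|\B\|_2\ge1/t\}\setminus\mathcal H)=o(t)$ and, on $\mathcal H$,
\[
\|\B\|\ge\|\B\|_2/2,\qquad\big\|\,\B/\|\B\|-vu^T\big\|_*\le\eps_N
\]
for some flat unit vectors $u$ and $v$.
\end{lem}

\begin{proof}
If $\nu_j\ne0$, let $\B_j$ be the matrix that sends $\nu_j$ to $0$ and $\xi_k$ to $N^{-1/2}\e_k$ for all $k\ne j$. It does not depend on $\xi_j$. For invertible $\A$ it equals $\B(I-\nu_j\nu_j^T)$, so that $\|\B_j\|_2\le\|\B\|_2$.

Let $\mathcal E_j$ be the event that $\nu_j\neq0$ and either $\nu_j$ is not flat or $\|\B_j\|_2>t^{-1/2}$. By \eqref{flat} and \eqref{up3} we have $\P(\mathcal E_j)=o(1)$. So by \eqref{up1}, outside an event of probability $o(t)$, the inequality $\|\B\|_2\ge1/t$ implies that some $\mathcal E_j$ fails. The same argument applies to $\A^T$. We thus obtain flat unit vectors $u,v$ with
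\[
\|\B(I-uu^T)\|_2\le t^{-1/2},\qquad\|(I-vv^T)\B\|_2\le t^{-1/2}.
\]
By \eqref{up2} we may also assume $[\B]\le N^{-\gamma/2}/t$, at the cost of another event of probability $o(t)$. Let $\mathcal H$ be the remaining part of $\{\|\B\|_2\ge1/t\}$.

Put $\sigma=v^T\B u$, and choose the sign of $v$ so that $\sigma\ge0$. We have
\[
\B-\sigma vu^T=\B(I-uu^T)+(I-vv^T)\B uu^T,
\]
and flatness gives $[vu^T]\le2N^{-3\gamma/4}$. Hence on $\mathcal H$
\[
\|\B-\sigma vu^T\|_*\le\big(2t^{1/2}+3N^{-\gamma/2}\big)\|\B\|_2 .
\]
In particular both $\sigma$ and $\|\B\|$ equal $(1+o(1))\|\B\|_2$, and the lemma follows.
\end{proof}

\subsection{Summation over paths.}\label{sec_paths}

Put $R=Q-\e\e^T$. This matrix acts as $Q$ on $\e^\perp$ and annihilates $\e$. We write $\Lambda^iM$ for the $i$-th exterior power of $M$, whose entries are the $i\times i$ minors of $M$.

The representation of the symmetric group on $\Lambda^i(\e^\perp)$ is irreducible over $\mathbb C$ and has dimension $\binom{N-1}i$; see \cite[Proposition 3.12]{FH}. The operator $\Lambda^iR$ is this representation extended by zero. So Schur's orthogonality relations give, for $1\le i\le m$, $N\ge2m$ and every deterministic operator $H$ on $\Lambda^i\R^N$,
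\begin{equation}\label{schur}
\E\big(\Tr(H\,\Lambda^iR)\big)^2\le\binom{N-1}i^{-1}\|H\|_2^2\le CN^{-i}\|H\|_2^2 .
\end{equation}

\begin{lem}\label{paths}
Let $F,M,G$ be deterministic matrices of Hilbert--Schmidt norm at most one, where $M$ is $N\times N$, $F$ has $N$ columns and $G$ has $N$ rows. Put $S_j=FR(MR)^{j-1}G$. For $\lambda\ge1$, with probability at least $1-C\lambda^{-2}$,
\[
\|S_j\|_2\le(2\lambda N^{-1/2})^j,\qquad1\le j\le m .
\]
\end{lem}

\begin{proof}
An entry of $S_j$ is a sum over all paths, including those that revisit an index. We compare it with sums of principal minors, in which no index is visited twice. Put
\[
a_i=\Tr(\Lambda^iM\,\Lambda^iR),\qquad b_i(u,v)=\Tr\big((\Lambda^i(M+vu^T)-\Lambda^iM)\,\Lambda^iR\big),
\]
so that $a_0=1$ and $\det(I-zMR)=\sum_i(-z)^ia_i$. The formula for the determinant of a rank one perturbation gives the identity of power series
\begin{equation}\label{gen}
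\det(I-zMR)\sum_{j\ge1}z^j\,u^TR(MR)^{j-1}v=-\sum_{i\ge1}(-z)^ib_i(u,v).
\end{equation}
Let $\mathbf b_i$ be the matrix with entries $b_i(u,v)$, where $u^T$ runs over the rows of $F$ and $v$ over the columns of $G$. Comparing coefficients in \eqref{gen}, we get the recurrence
\begin{equation}\label{rec}
S_j=(-1)^{j-1}\mathbf b_j+\sum_{i=1}^{j-1}(-1)^{i-1}a_iS_{j-i}.
\end{equation}

The operator $\Lambda^iM$ is the restriction of $M^{\otimes i}$ to antisymmetric tensors, so $\|\Lambda^iM\|_2\le1$. Every minor of $M+\tau vu^T$ is affine in $\tau$. Hence $\Lambda^i(M+vu^T)-\Lambda^iM$ is the restriction of the derivative of $(M+\tau vu^T)^{\otimes i}$ at $\tau=0$. Its Hilbert--Schmidt norm is therefore at most $i|u||v|$. Now \eqref{schur} yields
\[
\E a_i^2\le CN^{-i},\qquad\E\|\mathbf b_i\|_2^2\le CN^{-i}\|F\|_2^2\|G\|_2^2\le CN^{-i}.
\]
By Chebyshev's inequality, with probability at least $1-C\lambda^{-2}$, both $|a_i|$ and $\|\mathbf b_i\|_2$ are at most $(\lambda N^{-1/2})^i$ for all $1\le i\le m$. On this event \eqref{rec} gives $\|S_j\|_2\le2^{j-1}(\lambda N^{-1/2})^j$ by induction on $j$.
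\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By homogeneity we may assume $\|M\|_*=1$. Then $\|M\|_2\le1$, and $|M\e|$, $|M^T\e|$ and $|\e^TM\e|$ are at most $N^{-1/2+\gamma}\le1$.

Let $\lambda\ge1$ and $M_j=M(RM)^j$. Apply Lemma \ref{paths} with $F$ equal to $M$ or to a multiple of $\e^TM$, and with $G$ equal to $M$ or to a multiple of $M\e$. With probability at least $1-C\lambda^{-2}$ we get, for all $0\le j<m$,
\begin{gather*}
\|M_j\|_2\le(2\lambda N^{-1/2})^j,\\
\max\big(|M_j\e|,|\e^TM_j|,|\e^TM_j\e|\big)\le(2\lambda N^{-1/2})^jN^{-1/2+\gamma}.
\end{gather*}

Substitute $Q=R+\e\e^T$ in $W(M)$ and expand into $2^{m-1}$ terms. The term without $\e\e^T$ has norm at most $(2\lambda)^{m-1}$. A term with $q\ge1$ factors $\e\e^T$ has the form
\[
N^{(m-1)/2}(M_{j_0}\e)(\e^TM_{j_1}\e)\cdots(\e^TM_{j_{q-1}}\e)(\e^TM_{j_q}),\qquad j_0+\dots+j_q=m-1-q .
\]
Its norm is at most $(2\lambda)^{m-1-q}N^{-1/2+(q+1)\gamma}\le(2\lambda)^{m-1}$, because $(q+1)\gamma\le m\gamma=1/2$. Thus $\|W(M)\|_2\le(4\lambda)^{m-1}<(4\lambda)^m$. This proves the claim for $\tau=4\lambda\ge4$. For $\tau<4$ it is trivial.
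\end{proof}

\begin{cor}\label{cont}
If $\|M'\|_*\le L$ and $\|M-M'\|_*\le\eps\le1$, where $\eps>0$, then
\[
\P\{\|W(M)-W(M')\|_2\ge\eps\tau^m\}\le C_L\tau^{-2},\qquad\tau>0 .
\]
\end{cor}

\begin{proof}
The function $h(\zeta)=W(M'+\zeta(M-M')/\eps)$ is a matrix polynomial in $\zeta$ of degree at most $m$. Lagrange interpolation at $0,1,\dots,m$ gives
\[
\|h(\eps)-h(0)\|_2\le C\eps\max_{0\le l\le m}\|h(l)\|_2 .
\]
At each node the argument of $W$ has $*$-norm at most $L+m$, and Proposition \ref{key} applies.
\end{proof}

\subsection{Matrices of bounded rank.}\label{sec_rank}

Let $U,V$ be $N\times K$ matrices with orthonormal columns, and let $\Sigma$ be a $K\times K$ matrix. Then
\begin{equation}\label{lowrank}
W(V\Sigma U^T)=V\,\Sigma(Z_N\Sigma)^{m-1}U^T,\qquad Z_N=\sqrt N\,U^TQV .
\end{equation}

\begin{lem}\label{clt}
Fix $K$, and let $U=U_N$ and $V=V_N$ be deterministic with flat ranges. Then $Z_N$ converges in distribution to $(z_{ij})_{i,j\le K}$.
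\end{lem}

\begin{proof}
Fix a nonzero $K\times K$ matrix $S$. Put $H=VSU^T$ and $H^0=(I-\e\e^T)H(I-\e\e^T)$. Then $\Tr(Z_NS)=\sqrt N\Tr(QH)$. By Hoeffding 1951 \cite{Hoe}, the variable $\Tr(QH)$ has mean $\e^TH\e$ and variance $\|H^0\|_2^2/(N-1)$, and it is asymptotically normal if
\[
N\max_{i,j}|H^0_{ij}|^2/\|H^0\|_2^2\to0 .
\]
Flatness shows that $\e^TH\e$ and all $H^0_{ij}$ are $O(N^{-1+\gamma/2})$, and that $\|H^0\|_2\to\|S\|_2$. Since $\gamma\le1/2$, the variable $\Tr(Z_NS)$ converges in distribution to $\|S\|_2\,g$. The Cram\'er--Wold theorem completes the proof.
\end{proof}

As the sequences $U_N$ and $V_N$ are arbitrary, the convergence is uniform over all choices with flat ranges.

\subsection{The two-sided bound.}\label{sec_proofs}

By \eqref{perm}, up to an error $e^{-cN}$ coming from singular $\A$, the two probabilities in Theorem \ref{main} are
\[
\P\{\|W(\B)\|\ge t^{-m}\}\qquad\text{and}\qquad\P\{\|W(\B)\|_2\ge t^{-m}\}.
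\]

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Proposition \ref{key} gives
\begin{equation}\label{condbound}
\P\{\|W(\B)\|_2\ge t^{-m}\mid\A\}\le C\min(1,t^2\|\B\|_*^2).
\end{equation}
By \eqref{integ} with $\eta=1$, the expectation of the right hand side is at most $Ct+Ce^{-cN}$. This is $O(t)$ in the stated range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
For $m=1$ there is nothing to prove. Let $m\ge2$, let $t$ be admissible, and put
\[
p_1=\P\{\|W(\B)\|\ge t^{-m}\mid\A\},\qquad p_2=\P\{\|\B\|^m|g|^{m-1}\ge t^{-m}\mid\A\}.
\]
Since $\|\B\|^{-1}=\sqrt N\smin(\A)$ for invertible $\A$, it suffices to show that $\E|p_1-p_2|=o(t)$. Both $p_1$ and $p_2$ are at most $Ct^2\|\B\|_*^2$, by \eqref{condbound} and by Chebyshev's inequality.

Fix $0<\eta<1/2$. By \eqref{integ}, the event $\{\|\B\|_*<2\eta/t\}$ contributes at most $C\eta t+o(t)$ to $\E|p_1-p_2|$. By \eqref{up2}, the event $\{[\B]\ge\eta/t\}$ has probability $o(t)$. Outside these two events we have $\|\B\|_2\ge\eta/t$. So it remains to consider the event $\mathcal H$ of Lemma \ref{rankone}, applied with $t/\eta$ in place of $t$.

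On $\mathcal H$ the matrix $\B/\|\B\|$ is within $\eps_N$ of $vu^T$ in the norm $\|\cdot\|_*$, where $u,v$ are flat and $\|vu^T\|_*\le3$. By \eqref{lowrank} we have $\|W(vu^T)\|=|\sqrt N\,u^TQv|^{m-1}$. Corollary \ref{cont} and Lemma \ref{clt} now show that the conditional law of $\|W(\B)\|/\|\B\|^m$ given $\A$ converges to the law of $|g|^{m-1}$, uniformly on $\mathcal H$. The limit has a continuous distribution function. Hence $p_1-p_2=o(1)$ uniformly on $\mathcal H$.

Since $\P(\mathcal H)=O(t/\eta)$ by \eqref{up3}, we conclude that $\limsup t^{-1}\E|p_1-p_2|\le C\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $t$ be admissible. Apply Theorem \ref{tail}, and then Lemmas \ref{rankone} and \ref{lower} with $t/2$ in place of $t$. We get
\begin{align*}
\P\{\smin(\A^m)\le t^mN^{-1/2}\}&\ge\P\{|g|\ge1\}\,\P\{\|\B\|\ge1/t\}-o(t)\\
&\ge\P\{|g|\ge1\}\,\P\{\|\B\|_2\ge2/t\}-o(t)\ge c_2t-o(t),
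\end{align*}
where $c_2>0$ does not depend on the sequence. Therefore there are $N_0$ and $t_0>0$ such that the probability is at least $c_2t/2$ whenever $N\ge N_0$ and $e^{-c_*N}\le t\le t_0$. Otherwise the exceptions would form an admissible sequence. We may assume $e^{-c_*N_0}\le t_0$. For $t_0\le t\le1$ the probability is then at least $c_2t_0/2$, by monotonicity in $t$. Theorem \ref{main} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
For subgaussian $x$ it is proved in \cite{SSS} that
\[
\P\{\smin(\A)\le\tau N^{-1/2}\}=(1+o(1))\tau+O(e^{-cN})
\]
as $N\to\infty$ and $\tau\to0$. So for small $c_*$ and every fixed $r>0$ we have
\[
t^{-1}\P\{\smin(\A)\le trN^{-1/2}\}\to r .
\]
By \eqref{up3} the left hand side is at most $Cr+1$. Put $r=|g|^{1-1/m}$, integrate over $g$ by dominated convergence, and apply Theorem \ref{tail}.
\end{proof}

\subsection{The limit distribution.}\label{sec_limit}

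We first define $T(d)$ for all $d\in\ell^2$.

\begin{lem}\label{gauss}
For diagonal matrices $D_1,\dots,D_m$ with finitely many nonzero entries,
\[
\E\|D_1ZD_2Z\cdots ZD_m\|_2^2\le C\prod_{l=1}^m\|D_l\|_2^2 .
\]
\end{lem}

\begin{proof}
The left hand side is a sum over pairs of paths $(i_1,\dots,i_m)$ and $(j_1,\dots,j_m)$ with $i_1=j_1$ and $i_m=j_m$. The corresponding term is
\[
\prod_{l=1}^m(D_l)_{i_li_l}(D_l)_{j_lj_l}\ \E\prod_{l=2}^mz_{i_{l-1}i_l}z_{j_{l-1}j_l}.
\]
The expectation is bounded, and it vanishes unless every entry of $Z$ in it occurs at least twice. In that case every index value occupies at least two of the $2m$ positions. Fix the partition of the positions by equality of indices. For a block of size at least two, the sum over the common index of the product of the moduli of the diagonal entries is at most the product of the corresponding norms $\|D_l\|_2$. The number of partitions depends only on $m$.
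\end{proof}

By multilinearity, $d\mapsto T(d)$ is Lipschitz in mean square on bounded sets of finitely supported sequences. So it extends to $\ell^2$ with the same property.

We now approximate $\B$ by a matrix of bounded rank, using the projections introduced for this purpose in \cite{TV}. Let $\Pi_K'$ be defined as $\Pi_K$, with the rows of $\A$ in place of the columns. Put $\B^{(K)}=\Pi_K'\B\Pi_K$.

\begin{lem}\label{approx}
For every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\P\{\|\B-\B^{(K)}\|_*>\eps\}=0 .
\]
\end{lem}

\begin{proof}
For fixed $K$, both $[\B]$ and $[\B^{(K)}]$ tend to zero in probability, by \eqref{up2}, \eqref{up3} and \eqref{flat}. Moreover,
\[
\|\B-\B^{(K)}\|_2\le\|\B(I-\Pi_K)\|_2+\|(I-\Pi'_K)\B\|_2,
\]
and the two terms on the right have the same law. So it suffices to treat the first one.

We work on $\mathcal G$. Let $r_j$ be the $j$-th row of $\A^{-1}(I-\Pi_K)$. Then $r_j=0$ for $j\le K$. For $j>K$ the vector $r_j$ lies in the span of $\xi_{K+1},\dots,\xi_N$, and $\ip{r_j}{\xi_k}=\I\{j=k\}$ for $k>K$. Hence $|r_j|=1/\Delta_j$, where $\Delta_j$ is the distance from $\xi_j$ to the span of the columns $\xi_k$ with $k>K$ and $k\ne j$. This span has codimension at least $K+1$ and is independent of $\xi_j$. By Lemma \ref{trunc}(ii), we have $\P\{\Delta_j^2\le K/2\}\le\delta_K$ with $\delta_K\to0$.

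Let $w$ be uniform on $\{-1,1\}^N$ and independent of $\A$, and put $y=\B(I-\Pi_K)w$. Then $|\A y|\le1$. If $|y|\ge\eps/2$ and $N$ is large, then by \eqref{spread} more than $c_0N$ indices satisfy $|\ip{r_j}{w}|\ge c_0\eps/2$. By Chebyshev's inequality in $w$, each index does so with probability at most $\delta_K+8/(Kc_0^2\eps^2)$. Markov's inequality and \eqref{PZ} give
\[
\P\{\|\B(I-\Pi_K)\|_2\ge\eps\}\le C\big(\delta_K+K^{-1}\eps^{-2}\big)+e^{-cN}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Put $\Phi(d)=\E f(s(T(d)))$ for deterministic $d$. We use Mirsky's inequality $|s(M)-s(M')|\le\|M-M'\|_2$. Together with Lemma \ref{gauss}, it shows that the bounded function $\Phi$ is Lipschitz on bounded sets. The variables $\|\B\|_*$ are tight by \eqref{up3}. Hence Lemma \ref{approx} and Corollary \ref{cont} show that both differences
\[
\E f\big(s(W(\B))\big)-\E f\big(s(W(\B^{(K)}))\big),\qquad\E\Phi(s(\B))-\E\Phi(s(\B^{(K)}))
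\]
tend to zero when first $N$ and then $K$ tends to infinity.

Now fix $K$. With probability tending to one, the ranges of $\Pi_K$ and $\Pi_K'$ are flat and have dimension $K$. In that case $\B^{(K)}$ has a singular value decomposition $V\Sigma U^T$ in which the columns of $U$ and $V$ are bases of these ranges. The matrices $\Sigma$ are tight. Applying \eqref{lowrank} and Lemma \ref{clt} conditionally on $\A$, we get
\[
\E f\big(s(W(\B^{(K)}))\big)-\E\Phi(s(\B^{(K)}))\to0 .
\]
In view of \eqref{perm}, this proves \eqref{transfer}.

Finally, $\sum_{k>K}(d_k^{(N)})^2\le\|\B-\B^{(K)}\|_2^2$, since $\B^{(K)}$ has rank at most $K$. By Lemma \ref{approx} and \eqref{up3}, the sequence $d^{(N)}$ is tight in $\ell^2$. If $\E|x|^{C_0}<\infty$, its finite-dimensional distributions converge to those of $d^{(\infty)}$ by \cite{RR,TV}. Then $d^{(N)}\to d^{(\infty)}$ in distribution in $\ell^2$, and $\E\Phi(d^{(N)})\to\E\Phi(d^{(\infty)})$. Together with \eqref{transfer}, this proves Theorem \ref{limit}.
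\end{proof}

\begin{rem}\label{differ}
Let $G_1,\dots,G_m$ be independent real standard Gaussian matrices. Inserting independent Haar orthogonal matrices between the factors of $N^{-1/2}G_1^{-1}\cdots G_m^{-1}$ does not change its law. The mean of its squared Hilbert--Schmidt norm over these rotations is $\prod_l\|N^{-1/2}G_l^{-1}\|_2^2$. By the Gaussian theorem of \cite{HT} with exponent one, each $\|N^{-1/2}G_l^{-1}\|_2$ has bounded moments of every order $0<p<1$. Jensen's and Markov's inequalities give
\[
\P\{\smin(G_m\cdots G_1)\le\eps N^{-1/2}\}\le C_p\eps^p,\qquad 0<p<1 .
\]
For a power, Theorem \ref{main} shows that this probability has order $\eps^{1/m}$. So for $m\ge2$ the limit in Theorem \ref{limit} differs from the limit for independent factors, although both models have the Fuss--Catalan law as their global distribution.
\end{rem}

\end{document}
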